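\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\dW}{\dot W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\title[A short proof of the endpoint commutator theorem]{A short proof of the endpoint Schatten class theorem for commutators on quantum Euclidean spaces}
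\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87, 47B10; Secondary 46L52, 81R30}
\keywords{Quantum Euclidean spaces, fractional Laplacian, commutators, weak Schatten class, Berezin--Lieb inequalities}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pang, Wang and Zhang. For any real antisymmetric $d\times d$ matrix $\theta$ with $d\geq2$, any nonzero $\epsilon\in(-\frac d2,1)$ and any tempered distribution $x$, the commutator $[(-\Delta_\theta)^{\epsilon/2},M_x]$ lies in the weak Schatten class of exponent $\frac d{1-\epsilon}$ exactly when the gradient of $x$ lies in $L_{d/(1-\epsilon)}$, and its singular values then obey a Weyl law. A one-dimensional Fourier transform reduces the upper bound to Cwikel's inequality. The converse and the Weyl law both follow from a pair of Berezin--Lieb inequalities.
\end{abstract}

\maketitle
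\tableofcontents

\section{Introduction}
In Connes' quantized calculus \cite{C1994}, a differential is a commutator, and its size is measured by the decay of its singular values. On $\RR^d$ this leads to commutators of Riesz transforms with multiplication operators. Coifman, Rochberg and Weiss \cite{CRW1976} characterized their boundedness, and Janson and Wolff \cite{JW1982} their membership in Schatten classes. At the critical exponent, the weak Schatten class corresponds to a first-order Sobolev space \cite{CST1994,LMSZ2017}, and the singular values have exact asymptotics \cite{FSZ2023}. McDonald, Sukochev and Xiong \cite{MSX2020,MSX2023} carried the Sobolev characterization over to quantum Euclidean spaces, where Tian \cite{T2025} found the asymptotics for $\det\theta\neq0$.

The endpoint problem for commutators with powers of the Laplacian on $\RR^d$ was solved by Frank, Sukochev and Zanin \cite{FSZ2024}. Operator-valued symbols were then treated by McDonald, Xiong and Zhang \cite{MXZ2026}, and quantum tori by X.~Zhang \cite{Z2026}. Frank \cite{F2026} extended the Euclidean upper bound to general Fourier multipliers. Pang, Wang and H.~Zhang \cite{PWZ2026} settled the problem on every quantum Euclidean space, for symbols that are only assumed to be tempered distributions. The aim of this paper is to prove their theorem by a short and elementary argument.

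\medskip

We first fix the setting; details are in Sections \ref{s:pre} and \ref{s:sob}. Let $d\geq2$, and let $\theta$ be any real antisymmetric $d\times d$ matrix. The quantum Euclidean space $L_\infty(\RR^d_\theta)$ carries a trace $\tau_\theta$, derivations $\partial_1,\dots,\partial_d$ and a Laplacian $-\Delta_\theta=\sum_j\partial_j^2$. For $x\in\calS'(\RR^d_\theta)$, the commutator is defined as in \cite{PWZ2026} by
\begin{equation}\label{eq:def}
\big\langle[(-\Delta_\theta)^{\frac\epsilon2},M_x]a,b^*\big\rangle
=\big\langle x,\ a\big((-\Delta_\theta)^{\frac\epsilon2}b\big)^*-\big((-\Delta_\theta)^{\frac\epsilon2}a\big)b^*\big\rangle,
\qquad a,b\in\calS(\RR^d_\theta).
\end{equation}
It is said to belong to an operator ideal if this form is represented by an operator in that ideal.

\begin{theorem}[Pang--Wang--Zhang \cite{PWZ2026}]\label{thm:main}
Let $\epsilon\in(-\frac d2,1)\setminus\{0\}$ and $p=\frac d{1-\epsilon}$. For every $x\in\calS'(\RR^d_\theta)$,
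$$[(-\Delta_\theta)^{\frac\epsilon2},M_x]\in\calL_{p,\infty}(L_2(\RR^d_\theta))
\quad\Longleftrightarrow\quad x\in\dW^1_p(\RR^d_\theta).$$
When these conditions hold, we have
$$\big\|[(-\Delta_\theta)^{\frac\epsilon2},M_x]\big\|_{p,\infty}\asymp_{d,\epsilon}\|x\|_{\dW^1_p}
\qquad\text{and}\qquad
\lim_{t\to\infty}t^{\frac1p}\mu\big(t,[(-\Delta_\theta)^{\frac\epsilon2},M_x]\big)=A(x),$$
where
\begin{equation}\label{eq:A}
A(x)=|\epsilon|\Big(\frac1{d(2\pi)^d}\int_{\BS^{d-1}}\tau_\theta\Big(\Big|\sum_{j=1}^d\omega_j\partial_jx\Big|^p\Big)\,dS(\omega)\Big)^{\frac1p}.
\end{equation}
\end{theorem}

The proof in \cite{PWZ2026} follows the plan of \cite{FSZ2024}. Its upper bound uses the theorem of \cite{CSZ2018} on double operator integrals for commuting tuples. Its asymptotic formula uses resolvent expansions, Cwikel estimates of exponent below two, a functional calculus on $\calS(\RR^d_\theta)$ and a Tauberian theorem for operator zeta functions. The converse is then deduced from the asymptotics by regularizing and localizing $x$. We need none of these steps. The only results used without proof are the standard facts recalled in Section \ref{s:pre}.

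\medskip

We now describe the method. In the Fourier picture, the commutator is an operator $C_x$ on $L_2(\RR^d)$ with kernel $(|\xi|^\epsilon-|\eta|^\epsilon)x(\xi,\eta)$, and $\partial_jx$ has kernel $(\xi_j-\eta_j)x(\xi,\eta)$.

For the upper bound, we have to recover the first kernel from the second. In \cite{FSZ2024,PWZ2026,F2026} this is done by dividing by $|\xi-\eta|^2$. The resulting multiplier is singular on the diagonal, and is controlled by the deep theorems of \cite{CSZ2018} or \cite{CGPT2023}. We divide by $|\xi|^2-|\eta|^2=(\xi-\eta)\cdot(\xi+\eta)$ instead. What remains, apart from factors that depend on one variable at a time, is a smooth and exponentially decaying function of $\log(|\xi|/|\eta|)$. Its Fourier transform expresses $C_x$ as an average of unitary conjugates of operators to which Cwikel's inequality applies. The symmetric weights in this formula are a special case of those of Frank \cite{F2026}. The Fourier transform in a logarithmic ratio is a known device; see \cite{PS2009}, and \cite{LMSZ2017} for a related identity for the sign of the Dirac operator.

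For the rest of the theorem, we compare $C_x$ directly with its semiclassical symbol
$$\sigma_x(\zeta)=\epsilon|\zeta|^{\epsilon-2}\sum_{j=1}^d\zeta_j\partial_jx,\qquad\zeta\in\RR^d\setminus\{0\}.$$
As an operator affiliated with $L_\infty(\RR^d)\overline\otimes L_\infty(\RR^d_\theta)$, this symbol has singular value function exactly $A(x)t^{-1/p}$. Localization in frequency gives a quantization map $\Phi$ from symbols to operators, and an adjoint map $\Psi$ from operators to symbols. Neither increases the integrated singular values $\int_0^t\mu$. For Schwartz $x$, the commutator is close to $\Phi(\sigma_x)$, which gives the upper half of the Weyl law. For an arbitrary distribution $x$, the dilates of $\Psi(C_x)$ converge weakly to $\sigma_x$, which gives the lower half and the Sobolev regularity of $x$ at once. This is an operator-valued form of the coherent state method of Berezin \cite{B1972} and Lieb \cite{L1973}, which is a classical route to Weyl's law for Schr\"odinger operators; see \cite[Chapter 12]{LL2001} and \cite{F2022}.

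Sections \ref{s:pre}--\ref{s:cw} contain known material. We include proofs of the statements in Sections \ref{s:sob} and \ref{s:cw} so that nothing is imported from \cite{PWZ2026}. The upper bound is proved in Section \ref{s:up}, the two comparisons with the symbol in Section \ref{s:asy}, and Theorem \ref{thm:main} in Section \ref{s:main}.

\section{Preliminaries}\label{s:pre}
This section collects the facts about singular values and quantum Euclidean spaces that we take for granted.

\medskip

\noindent\textbf{Notation:} We fix $\epsilon$ as in Theorem \ref{thm:main} and put
$$\alpha=1-\epsilon,\qquad p=\frac d\alpha,\qquad h(\xi)=|\xi|^\epsilon,\qquad\Omega=\RR^d\setminus\{0\},\qquad H=L_2(\RR^d).$$
Since $0<\alpha<1+\frac d2\leq d$, we have $1<p<\infty$. The conjugate exponent $p'$ satisfies $d/p'=d-\alpha>0$. The inner product $(\cdot,\cdot)$ of $H$ is linear in the first variable. Multiplication by a function $g$ on $H$ is written $g(\calD)$; in particular, $\calD_j$ and $|\calD|$ multiply by $\xi_j$ and $|\xi|$. Constants in $\lesssim$ and $\asymp$ depend only on $d$, $\epsilon$ and the parameters shown as subscripts.

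\subsection{Singular values and Schatten classes}
Our references are \cite{FK1986,PX2003}. Let $\calA$ be a von Neumann algebra with a normal semifinite faithful trace $\operatorname{tr}$, and let $\|\cdot\|_q$ be the norm of $L_q(\calA)$. These spaces are reflexive for $1<q<\infty$, and $L_1(\calA)^*=\calA$. A measurable operator $a$ has singular value function
$$\mu(t,a)=\inf\{\lambda\geq0:\operatorname{tr}\one_{(\lambda,\infty)}(|a|)\leq t\},\qquad t>0,$$
and we set $\|a\|_{q,\infty}=\sup_{t>0}t^{1/q}\mu(t,a)$. For $(\calB(H),\Tr)$ this gives the usual singular values and the ideals $\calL_q$ and $\calL_{q,\infty}$. One has $\mu(t,a^*)=\mu(t,a)$, $\|a\|_q=\|\mu(\cdot,a)\|_q$ and $\mu(2t,ab)\leq\mu(t,a)\mu(t,b)$. We shall mostly work with
\begin{equation}\label{eq:K}
K(t,a):=\int_0^t\mu(s,a)\,ds=\inf\{\|b\|_1+t\|c\|_\infty:a=b+c\}.
\end{equation}
For each $t>0$ this is a norm on $L_1(\calA)+\calA$, and
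\begin{equation}\label{eq:weak}
\|a\|_{p,\infty}\leq\sup_{t>0}t^{-1/p'}K(t,a)\leq p'\|a\|_{p,\infty}.
\end{equation}
The middle expression is a complete norm on $\calL_{p,\infty}$ and dominates the operator norm. The next lemma is immediate from \eqref{eq:K}.

\begin{lemma}\label{lem:int}
Let $\Lambda:\calA_1\to\calA_2$ be a linear map between two such algebras. Suppose that $\|\Lambda a\|_\infty\leq c\|a\|_\infty$ for $a\in\calA_1$ and $\|\Lambda a\|_1\leq c\|a\|_1$ for $a\in\calA_1\cap L_1(\calA_1)$. Then $K(t,\Lambda a)\leq cK(t,a)$ for all $a\in\calA_1$ and $t>0$.
\end{lemma}

\subsection{Quantum Euclidean spaces}
Our references are \cite{GJP2021,MSX2020}. The algebra $\calM=L_\infty(\RR^d_\theta)$ is the von Neumann algebra on $H$ generated by the unitaries
$$(U_\theta(u)f)(\xi)=e^{-\frac\ii2u\cdot\theta\xi}f(\xi-u),\qquad u\in\RR^d.$$
For $F\in L_1(\RR^d)$ put $U_\theta(F)=\int F(u)U_\theta(u)\,du$. The Schwartz space $\calS(\RR^d_\theta)=U_\theta(\calS(\RR^d))$ is a weak$^*$ dense $*$-subalgebra of $\calM$. It has the topology of $\calS(\RR^d)$, and its dual is $\calS'(\RR^d_\theta)$. We use the following facts.
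\begin{enumerate}
\item The formula $\tau_\theta(U_\theta(F))=(2\pi)^dF(0)$, $F\in\calS(\RR^d)$, determines a normal semifinite faithful trace on $\calM$.
\item The map $V=(2\pi)^{-d/2}U_\theta$ extends to a unitary from $H$ onto $L_2(\calM)$, and $V^*M_yV=y$ for $y\in\calM$, where $M_y$ is left multiplication.
\item The space $\calS(\RR^d_\theta)$ embeds continuously in $L_q(\calM)$ for $1\leq q\leq\infty$, densely if $q<\infty$. The pairing $\langle x,y\rangle=\tau_\theta(xy)$ identifies $L_1(\calM)+\calM$ with a subspace of $\calS'(\RR^d_\theta)$.
\end{enumerate}
By (2), an element $y=U_\theta(F)$ of $\calM\cap L_2(\calM)$ acts on $H$ with kernel
\begin{equation}\label{eq:ker}
y(\xi,\eta)=F(\xi-\eta)e^{-\frac\ii2\xi\cdot\theta\eta}.
\end{equation}

Symbols will live in $\calN=L_\infty(\RR^d)\overline\otimes\calM$, with the trace
$$\nu(a)=(2\pi)^{-d}\int_{\RR^d}\tau_\theta(a(\zeta))\,d\zeta.$$
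For $1\leq q<\infty$, the space $L_q(\calN)$ consists of the $q$-integrable functions from $\RR^d$ to $L_q(\calM)$.

\section{Sobolev spaces, commutators and symbols}\label{s:sob}
In this section we transfer the commutator to $H$ and compute the singular values of its symbol.

\subsection{Sobolev spaces}
The derivations are given by $\partial_jU_\theta(F)=U_\theta(u_jF)$ on $\calS(\RR^d_\theta)$, and by $\langle\partial_jx,y\rangle=-\langle x,\partial_jy\rangle$ on $\calS'(\RR^d_\theta)$. For $v\in\RR^d$ we write $v\cdot\partial x=\sum_jv_j\partial_jx$. The space $\dW^1_p=\dW^1_p(\RR^d_\theta)$ consists of the distributions whose first derivatives lie in $L_p(\calM)$, and $\|x\|_{\dW^1_p}=\sum_j\|\partial_jx\|_p$. The following density statement is due to McDonald, Sukochev and Xiong \cite{MSX2023}.

\begin{lemma}\label{lem:dense}
The space $\calS(\RR^d_\theta)$ is dense in $\dW^1_p$.
\end{lemma}

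\begin{proof}
For $m\in C_c^\infty(\RR^d)$ define $T_mU_\theta(F)=U_\theta(mF)$, and extend $T_m$ to distributions by duality. By Fourier inversion, $T_m$ is an integral of the trace-preserving automorphisms $y\mapsto e^{\ii v\cdot\calD}ye^{-\ii v\cdot\calD}$ against $(2\pi)^{-d}\widehat m(v)\,dv$. Its norm on each $L_q(\calM)$ is therefore at most $\|\widehat m\|_1$.

Take $\chi\in C_c^\infty(\RR^d)$ equal to $1$ near $0$, and put $\chi_n(u)=\chi(u/n)-\chi(nu)$. The maps $T_{\chi_n}$ are uniformly bounded on each $L_q(\calM)$. For Schwartz $y$, the difference $T_{\chi_n}y-y$ tends to $0$ in $L_2(\calM)$ and is bounded in $L_1(\calM)\cap\calM$, so it tends to $0$ in $L_p(\calM)$. By density, $T_{\chi_n}\partial_kx\to\partial_kx$ in $L_p(\calM)$ for every $x\in\dW^1_p$.

Now fix $n$, and let $m_j=u_j|u|^{-2}\chi_n\in C_c^\infty(\Omega)$. For Schwartz $y_1,\dots,y_d$, the element $z=\sum_jT_{m_j}y_j$ is Schwartz and satisfies
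$$\partial_kz-T_{\chi_n}\partial_kx=\sum_jT_{u_km_j}(y_j-\partial_jx).$$
The right side is small in $L_p(\calM)$ when each $y_j$ is close to $\partial_jx$.
\end{proof}

\subsection{The commutator as a form}
For a kernel $\kappa$ on $\RR^d\times\RR^d$, put
\begin{equation}\label{eq:w}
w_\kappa(u)=\int_{\RR^d}e^{\frac\ii2u\cdot\theta\xi}\big(h(\xi)-h(\xi+u)\big)\kappa(\xi+u,\xi)\,d\xi.
\end{equation}
We have $(-\Delta_\theta)^{\epsilon/2}U_\theta(f)=U_\theta(hf)$, and $U_\theta(f)U_\theta(g)^*$ is the image under $U_\theta$ of the function $u\mapsto\int e^{\frac\ii2u\cdot\theta\xi}f(\xi+u)\overline{g(\xi)}\,d\xi$. Hence \eqref{eq:def}, with $a=Vf$ and $b=Vg$, is the form
\begin{equation}\label{eq:form}
(C_xf,g):=(2\pi)^{-d}\langle x,U_\theta(w_\kappa)\rangle,\qquad\kappa(\eta,\xi)=f(\eta)\overline{g(\xi)},\quad f,g\in\calS(\RR^d).
\end{equation}
If a bounded operator on $H$ represents this form, we call it $C_x$ as well. Since $V$ is unitary, it suffices to prove Theorem \ref{thm:main} for $C_x$. For Schwartz $x$, formula \eqref{eq:form} says that
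\begin{equation}\label{eq:Cker}
C_x\ \text{ has kernel }\ (h(\xi)-h(\eta))\,x(\xi,\eta).
\end{equation}
The next observation is also made in \cite[Section 3]{PWZ2026}.

\begin{lemma}\label{lem:form}
The function $w_\kappa$ in \eqref{eq:form} is Schwartz. Moreover, $|(C_xf,g)|\lesssim_{f,g,\theta}\|x\|_{\dW^1_p}$ for $x\in\dW^1_p$.
\end{lemma}

\begin{proof}
The function $h\bar g$ has finite absolute moments of all orders, and $1+|u|\leq(1+|\xi+u|)(1+|\xi|)$. Differentiation under the integral sign therefore shows that the part of \eqref{eq:w} containing $h(\xi)$ is Schwartz. The other part is treated in the same way after replacing $\xi$ by $\xi-u$.

Since $w_\kappa(0)=0$, we can write $w_\kappa=\sum_ju_jw_j$ with $w_j\in\calS(\RR^d)$: use Taylor's formula near $0$, and $u_j|u|^{-2}w_\kappa$ away from $0$. Then $\langle x,U_\theta(w_\kappa)\rangle=-\sum_j\langle\partial_jx,U_\theta(w_j)\rangle$, and H\"older's inequality applies.
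\end{proof}

\subsection{The symbol}
Suppose that $\partial_jx\in L_1(\calM)+\calM$ for all $j$. Define $A(x)\in[0,\infty]$ by \eqref{eq:A}, and put
$$\sigma_x(\zeta)=\nabla h(\zeta)\cdot\partial x,\qquad\zeta\in\Omega.$$

\begin{lemma}\label{lem:sym}
For every $\lambda>0$ we have $\nu(\one_{(\lambda,\infty)}(|\sigma_x|))=(A(x)/\lambda)^p$. The number $A(x)$ is finite if and only if $x\in\dW^1_p$, and then
\begin{equation}\label{eq:sym}
A(x)\asymp\|x\|_{\dW^1_p},\qquad K(t,\sigma_x)=p'A(x)\,t^{1/p'}.
\end{equation}
\end{lemma}

\begin{proof}
For $r>0$ and $\omega\in\BS^{d-1}$ we have $\sigma_x(r\omega)=\epsilon r^{-\alpha}\omega\cdot\partial x$. The spectral theorem gives
$$\int_0^\infty\tau_\theta\big(\one_{(\lambda r^\alpha,\infty)}(|y|)\big)r^{d-1}\,dr=\frac{\tau_\theta(|y|^p)}{d\lambda^p}.$$
Taking $y=\epsilon\,\omega\cdot\partial x$ and integrating over $\omega$ proves the first claim. When $A(x)<\infty$, it follows that $\mu(t,\sigma_x)=A(x)t^{-1/p}$, which gives the formula for $K$.

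If $A(x)<\infty$, then $\omega\cdot\partial x\in L_p(\calM)$ for almost every $\omega$, in particular for a basis of $\RR^d$. Thus $x\in\dW^1_p$. For $x\in\dW^1_p$, the triangle inequality gives $A(x)\lesssim\|x\|_{\dW^1_p}$. The reverse bound follows from
\[\partial_jx=\frac d{|\BS^{d-1}|}\int_{\BS^{d-1}}\omega_j\,(\omega\cdot\partial x)\,dS(\omega).\qedhere\]
\end{proof}

\section{Cwikel estimates}\label{s:cw}
In this section we prove the two estimates for products that will be needed. Both are known; see \cite{LSZ2020}. Products with an unbounded $g(\calD)$ are understood as bounded extensions of the corresponding forms on $\operatorname{Dom}g(\calD)$.

\begin{lemma}\label{lem:hs}
Let $g,g_1,g_2\in H$ and $y\in\calM$. Then
$$\|yg(\calD)\|_2=(2\pi)^{-d/2}\|y\|_2\|g\|_2,\qquad
\|g_1(\calD)yg_2(\calD)\|_1\leq(2\pi)^{-d}\|g_1\|_2\|y\|_1\|g_2\|_2,$$
for $y\in L_2(\calM)$ and $y\in L_1(\calM)$, respectively.
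\end{lemma}

\begin{proof}
By \eqref{eq:ker}, the kernel of $U_\theta(F)g(\calD)$ has modulus $|F(\xi-\eta)g(\eta)|$. This proves the identity. For the inequality, use the polar decomposition to write $y=y_1^*y_2$ with $\|y_1\|_2^2=\|y_2\|_2^2=\|y\|_1$, and apply the identity to each factor.
\end{proof}

The proof of the next estimate is Cwikel's original argument \cite{Cw1977}.

\begin{proposition}\label{prop:cw}
Let $0<\beta<\frac d2$ and $q=\frac d\beta$. If $y\in\calM\cap L_q(\calM)$, then $\big\|y|\calD|^{-\beta}\big\|_{q,\infty}\lesssim_\beta\|y\|_q$.
\end{proposition}

\begin{proof}
By the polar decomposition we may assume $y\geq0$ and $y\neq0$. Fix $\lambda>0$. For $n,k\in\ZZ$ put
$$y_n=y\,\one_{[\lambda2^n,\lambda2^{n+1})}(y),\qquad G_k=|\calD|^{-\beta}\,\one_{[2^k,2^{k+1})}(|\calD|^\beta).$$
Then $y|\calD|^{-\beta}=S+T$, where $S=\sum_{k>n}y_nG_k$ and $T=\sum_{k\leq n}y_nG_k$. This identity holds first on functions with compact support in $\Omega$, and extends to $\operatorname{Dom}|\calD|^{-\beta}$ by the bounds below.

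For fixed $m\geq1$, the operators $y_nG_{n+m}$, $n\in\ZZ$, have mutually orthogonal ranges, and so do their adjoints. Each has norm at most $2^{1-m}\lambda$. Summing over $m$ gives $\|S\|_\infty\leq2\lambda$.

The terms of $T$ are mutually orthogonal in $\calL_2$. Since $q>2$, Lemma \ref{lem:hs} gives
$$\|T\|_2^2\lesssim_\beta\sum_n\|y_n\|_2^2\sum_{k\leq n}2^{k(q-2)}\lesssim_\beta\sum_n2^{n(q-2)}\|y_n\|_2^2\leq\lambda^{2-q}\|y\|_q^q.$$
Hence
$$\mu(t,S+T)\leq\|S\|_\infty+t^{-1/2}\|T\|_2\lesssim_\beta\lambda+t^{-1/2}\lambda^{1-q/2}\|y\|_q^{q/2}.$$
It remains to choose $\lambda=t^{-1/q}\|y\|_q$.
\end{proof}

\begin{corollary}\label{cor:cw}
Let $\beta,\gamma\in(0,\frac d2)$ with $\beta+\gamma=\alpha$. If $y\in\calM\cap L_p(\calM)$, then
$$\big\||\calD|^{-\beta}y|\calD|^{-\gamma}\big\|_{p,\infty}\lesssim_{\beta}\|y\|_p.$$
\end{corollary}

\begin{proof}
Let $y=v|y|$ be the polar decomposition. The operator in question is the product of $(|y|^{\beta/\alpha}v^*|\calD|^{-\beta})^*$ and $|y|^{\gamma/\alpha}|\calD|^{-\gamma}$. Apply Proposition \ref{prop:cw} to both factors and use $\mu(2t,ab)\leq\mu(t,a)\mu(t,b)$.
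\end{proof}

\section{The upper bound for the commutator}\label{s:up}
The goal of this section is the following estimate.

\begin{proposition}\label{prop:up}
If $x\in\dW^1_p$, then $C_x\in\calL_{p,\infty}$ and $\|C_x\|_{p,\infty}\lesssim\|x\|_{\dW^1_p}$.
\end{proposition}

It rests on one scalar identity, which covers the whole range of $\epsilon$.

\begin{lemma}\label{lem:scalar}
There are $\beta,\gamma\in(0,\frac d2)$ with $\beta+\gamma=\alpha$ and a function $\Gamma\in L_1(\RR)$, all depending only on $d$ and $\epsilon$, such that for $\xi,\eta\in\Omega$ with $|\xi|\neq|\eta|$,
\begin{equation}\label{eq:scalar}
|\xi|\,\frac{|\xi|^\epsilon-|\eta|^\epsilon}{|\xi|^2-|\eta|^2}
=\big(|\xi|^{-\beta}|\eta|^{-\gamma}+|\xi|^{-\gamma}|\eta|^{-\beta}\big)\int_\RR\Gamma(s)\,|\xi|^{\ii s}|\eta|^{-\ii s}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon_\pm=\max\{\pm\epsilon,0\}$. Since $-\frac d2<\epsilon<1$, we can choose $\gamma$ with $\epsilon_-<\gamma<\min\{\frac d2,\alpha\}$. Then $\beta=\alpha-\gamma$ satisfies $0<\beta<1-\epsilon_+\leq\frac d2$. With $r=\log(|\xi|/|\eta|)$, the left side of \eqref{eq:scalar} divided by the bracket on the right is
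$$G(r)=\frac{e^{\epsilon r}-1}{(e^r-e^{-r})(e^{-\beta r}+e^{-\gamma r})}.$$
This function is smooth on $\RR$, including at $r=0$. Both $G$ and $G'$ are $O(e^{-(1-\epsilon_+-\beta)r})$ as $r\to+\infty$, and $O(e^{-(1+\gamma-\epsilon_-)|r|})$ as $r\to-\infty$. Thus $G,G'\in L_2(\RR)$, so the Fourier transform of $G$ is integrable. Fourier inversion gives \eqref{eq:scalar}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
First let $x\in\calS(\RR^d_\theta)$. Put $\calR_j=\calD_j|\calD|^{-1}$ and
$$Y_j=|\calD|^{-\beta}(\partial_jx)|\calD|^{-\gamma}+|\calD|^{-\gamma}(\partial_jx)|\calD|^{-\beta}.$$
By Corollary \ref{cor:cw}, $\|Y_j\|_{p,\infty}\lesssim\|\partial_jx\|_p$. For $Y\in\calB(H)$, define the weak integral
$$\Lambda_j(Y)=\int_\RR\Gamma(s)\big(\calR_j|\calD|^{\ii s}Y|\calD|^{-\ii s}+|\calD|^{-\ii s}Y|\calD|^{\ii s}\calR_j\big)\,ds.$$
The map $\Lambda_j$ has norm at most $2\|\Gamma\|_1$ both on $\calB(H)$ and on $\calL_1$. We claim that
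\begin{equation}\label{eq:rep}
C_x=\sum_{j=1}^d\Lambda_j(Y_j).
\end{equation}
Indeed, $\partial_jx$ has kernel $(\xi_j-\eta_j)x(\xi,\eta)$, and
$$h(\xi)-h(\eta)=\sum_{j=1}^d(\xi_j-\eta_j)\Big(\frac{\xi_j}{|\xi|}\,|\xi|+\frac{\eta_j}{|\eta|}\,|\eta|\Big)\frac{|\xi|^\epsilon-|\eta|^\epsilon}{|\xi|^2-|\eta|^2}.$$
Apply \eqref{eq:scalar} to the first term in the large bracket, and \eqref{eq:scalar} with $\xi$ and $\eta$ interchanged to the second. Then multiply by $x(\xi,\eta)f(\eta)\overline{g(\xi)}$, where $f,g\in\calS(\RR^d)$, and integrate. All integrals converge absolutely because $\beta,\gamma<\frac d2$. By \eqref{eq:Cker}, the result is \eqref{eq:rep}. Lemma \ref{lem:int} and \eqref{eq:weak} now give the desired bound.

For general $x\in\dW^1_p$, Lemma \ref{lem:dense} provides Schwartz elements $x_n\to x$ in $\dW^1_p$. The operators $C_{x_n}$ form a Cauchy sequence in $\calL_{p,\infty}$. Their limit satisfies the same bound, and it represents the form $C_x$ by Lemma \ref{lem:form}.
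\end{proof}

\section{Asymptotics of singular values}\label{s:asy}
In this section we compare $K(t,C_x)$ with $K(t,\sigma_x)$ from both sides. The first comparison makes no regularity assumption on $x$.

\begin{proposition}\label{prop:inf}
Let $x\in\calS'(\RR^d_\theta)$ and suppose that $C_x\in\calL_{p,\infty}$. Then $x\in\dW^1_p$ and
$$\liminf_{t\to\infty}t^{-1/p'}K(t,C_x)\geq p'A(x).$$
\end{proposition}

\begin{proposition}\label{prop:sup}
If $x\in\dW^1_p$, then
$$\limsup_{t\to\infty}t^{-1/p'}K(t,C_x)\leq p'A(x).$$
\end{proposition}

\subsection{Berezin--Lieb inequalities}
Fix a real function $\varphi\in C_c^\infty(\RR^d)$, supported in the unit ball, with $\|\varphi\|_2=1$. For a width $\rho\geq1$ and a centre $\zeta\in\RR^d$, put
$$\varphi_\zeta(\xi)=\rho^{-d/2}\varphi\Big(\frac{\xi-\zeta}\rho\Big).$$
We use the same symbol for the multiplication operator $\varphi_\zeta(\calD)$. Note that
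\begin{equation}\label{eq:pou}
\int_{\RR^d}\varphi_\zeta(\xi)^2\,d\xi=\int_{\RR^d}\varphi_\zeta(\xi)^2\,d\zeta=1.
\end{equation}

\begin{lemma}\label{lem:BL}
For each $\rho\geq1$, the weak integral
$$\Phi_\rho(a)=\int_{\RR^d}\varphi_\zeta\,a(\zeta)\,\varphi_\zeta\,d\zeta$$
defines a linear map $\Phi_\rho:\calN\to\calB(H)$. There is a linear map $\Psi_\rho:\calB(H)\to\calN$ with
\begin{equation}\label{eq:dual}
\nu(\Psi_\rho(T)a)=\Tr(T\Phi_\rho(a)),\qquad a\in\calN\cap L_1(\calN).
\end{equation}
For all $a\in\calN$, $T\in\calB(H)$ and $t>0$,
$$K(t,\Phi_\rho(a))\leq K(t,a),\qquad K(t,\Psi_\rho(T))\leq K(t,T).$$
\end{lemma}

\begin{proof}
By \eqref{eq:pou} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int_{\RR^d}\|\varphi_\zeta f\|_2\|\varphi_\zeta g\|_2\,d\zeta\leq\|f\|_2\|g\|_2,\qquad f,g\in H.
\end{equation}
Hence $\|\Phi_\rho(a)\|_\infty\leq\|a\|_\infty$. For $a\in\calN\cap L_1(\calN)$, Lemma \ref{lem:hs} gives
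$$\|\Phi_\rho(a)\|_1\leq(2\pi)^{-d}\int_{\RR^d}\|a(\zeta)\|_1\,d\zeta=\|a\|_1.$$
The right side of \eqref{eq:dual} is therefore at most $\|T\|_\infty\|a\|_1$ in modulus, so it defines $\Psi_\rho(T)\in L_1(\calN)^*=\calN$ with $\|\Psi_\rho(T)\|_\infty\leq\|T\|_\infty$. If $T\in\calL_1$, it is also at most $\|T\|_1\|a\|_\infty$, so $\|\Psi_\rho(T)\|_1\leq\|T\|_1$. Now apply Lemma \ref{lem:int} to both maps.
\end{proof}

\subsection{Proof of Proposition \ref{prop:inf}}
The following lemma recovers the gradient of $x$ from the behaviour of $C_x$ at high frequency.

\begin{lemma}\label{lem:test}
Let $x\in\calS'(\RR^d_\theta)$ be such that $C_x$ is bounded, and let $y=U_\theta(F)$ with $F\in C_c^\infty(\RR^d)$. With the width $\rho=\sqrt R$, we have
$$\lim_{R\to\infty}R^\alpha\Tr\big(C_x\,\varphi_{R\zeta}\,y\,\varphi_{R\zeta}\big)=(2\pi)^{-d}\langle\nabla h(\zeta)\cdot\partial x,y\rangle,$$
uniformly for $\zeta$ in compact subsets of $\Omega$.
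\end{lemma}

\begin{proof}
We first show that for every operator $B$ with kernel $\kappa\in C_c^\infty(\Omega\times\Omega)$,
\begin{equation}\label{eq:trace}
\Tr(C_xB)=(2\pi)^{-d}\langle x,U_\theta(w_\kappa)\rangle.
\end{equation}
For a product kernel this is \eqref{eq:form}. In general, expand $\kappa$ in a Fourier series on a large cube, and multiply by $\chi(\eta)\chi(\xi)$, where $\chi\in C_c^\infty(\Omega)$ is supported inside the cube and $\chi\otimes\chi=1$ on the support of $\kappa$. This writes $\kappa$ as a series of product kernels with rapidly decreasing coefficients. The series converges both in trace norm and in $C_c^\infty(\Omega\times\Omega)$. As $h$ is smooth on $\Omega$, the corresponding series for $w_\kappa$ converges in $C_c^\infty(\RR^d)$, and \eqref{eq:trace} follows.

For large $R$, the support of $\varphi_{R\zeta}$ lies in $\Omega$, so \eqref{eq:trace} applies to $B=\varphi_{R\zeta}y\varphi_{R\zeta}$. The phases in \eqref{eq:ker} and \eqref{eq:w} cancel, and we get
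$$w_\kappa(u)=F(u)\int_{\RR^d}\big(h(\xi)-h(\xi+u)\big)\varphi_{R\zeta}(\xi+u)\varphi_{R\zeta}(\xi)\,d\xi.$$
Substitute $\xi=R\zeta+\rho v$. Since $\nabla h$ is homogeneous of degree $-\alpha$ and $R=\rho^2$,
$$R^\alpha w_\kappa(u)=-F(u)\int_{\RR^d}\int_0^1u\cdot\nabla h\Big(\zeta+\frac v\rho+\frac{su}{\rho^2}\Big)\varphi\Big(v+\frac u\rho\Big)\varphi(v)\,ds\,dv.$$
Here $u$ and $v$ range over fixed compact sets. As $\rho\to\infty$, the right side tends to $-(u\cdot\nabla h(\zeta))F(u)$ in $C_c^\infty(\RR^d)$, locally uniformly in $\zeta\in\Omega$. The image of this function under $U_\theta$ is $-\nabla h(\zeta)\cdot\partial y$. The lemma now follows from \eqref{eq:trace} and the definition of $\partial_jx$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inf}]
For $R\geq1$, define $a_R\in\calN$ by
$$a_R(\zeta)=R^\alpha\,\big(\Psi_{\sqrt R}(C_x)\big)(R\zeta).$$
Dilation by $R$ multiplies $\nu$ by $R^{-d}$, so Lemma \ref{lem:BL} gives
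\begin{equation}\label{eq:aR}
K(t,a_R)\leq R^{\alpha-d}K(R^dt,C_x),\qquad t>0.
\end{equation}
Since $d-\alpha=d/p'$, it follows from \eqref{eq:weak} that $\|a_R\|_{p,\infty}\leq p'\|C_x\|_{p,\infty}$.

Fix $1<q<p<r<\infty$, and write $a_R=b_R+c_R$ with $b_R=a_R\one_{(1,\infty)}(|a_R|)$. The weak-type bound shows that $(b_R)$ is bounded in $L_q(\calN)$ and $(c_R)$ is bounded in $L_r(\calN)$. Let $L$ be the lower limit in the statement. By reflexivity, there is a sequence $R\to\infty$ along which $R^{\alpha-d}K(R^d,C_x)\to L$ and $(b_R,c_R)$ converges weakly to some $(b,c)\in L_q(\calN)\oplus L_r(\calN)$. Put $a=b+c$. The map $(b,c)\mapsto K(1,b+c)$ is a continuous seminorm on this direct sum, hence weakly lower semicontinuous. Thus \eqref{eq:aR} with $t=1$ gives
\begin{equation}\label{eq:L}
K(1,a)\leq L<\infty.
\end{equation}

It remains to identify $a$. Let $\chi\in C_c(\Omega)$, and let $y$ be as in Lemma \ref{lem:test}. By \eqref{eq:dual} and a change of variables,
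$$\nu\big(a_R\,(\chi\otimes y)\big)=\int_\Omega\chi(\zeta)\,R^\alpha\Tr\big(C_x\,\varphi_{R\zeta}\,y\,\varphi_{R\zeta}\big)\,d\zeta.$$
Passing to the limit by Lemma \ref{lem:test}, we obtain
$$\int_\Omega\chi(\zeta)\,\tau_\theta(a(\zeta)y)\,d\zeta=\int_\Omega\chi(\zeta)\,\langle\nabla h(\zeta)\cdot\partial x,y\rangle\,d\zeta.$$
Here $\chi$ is arbitrary, and $y$ may run through a countable dense subset of $\calS(\RR^d_\theta)$. Therefore, for almost every $\zeta$,
$$\nabla h(\zeta)\cdot\partial x=a(\zeta)\in L_q(\calM)+L_r(\calM).$$
Since $\epsilon\neq0$, the vector $\nabla h(\zeta)$ is a nonzero multiple of $\zeta$. Taking $d$ linearly independent such points $\zeta$, we see that every $\partial_jx$ lies in $L_1(\calM)+\calM$. Hence $\sigma_x$ is defined and equals $a$. By \eqref{eq:L}, its distribution function is finite for large $\lambda$. Lemma \ref{lem:sym} now shows that $x\in\dW^1_p$ and $p'A(x)=K(1,a)\leq L$.
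\end{proof}

\subsection{Proof of Proposition \ref{prop:sup}}
We average $C_x$ over the localizations $\varphi_\zeta$ and replace $h$ by its tangent plane on each of them.

\begin{proof}[Proof of Proposition \ref{prop:sup}]
Let $N(x)$ denote the upper limit in the statement. Both $N$ and $A$ are continuous seminorms on $\dW^1_p$, by Proposition \ref{prop:up} and Lemma \ref{lem:sym}. By Lemma \ref{lem:dense}, we may therefore assume that $x=U_\theta(F)$ with $F\in\calS(\RR^d)$. Put
$$k(u)=\int_{\RR^d}\varphi(v+u)\varphi(v)\,dv,\qquad x_\rho=U_\theta\big(k(\cdot/\rho)F\big).$$
Since $k\in C_c^\infty(\RR^d)$ and $k(0)=1$, we have $x_\rho\to x$ in $\calS(\RR^d_\theta)$, and hence in $\dW^1_p$, as $\rho\to\infty$. So it is enough to prove that $N(x_\rho)\leq p'A(x)$ for fixed $\rho$. In the rest of the proof, constants may depend on $\rho$, $\varphi$ and $x$.

Define $a\in\calN$ and functions $\psi_\zeta$ by
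$$\begin{array}{lll}
a(\zeta)=\sigma_x(\zeta),\quad&\psi_\zeta(\xi)=\big(h(\xi)-h(\zeta)-\nabla h(\zeta)\cdot(\xi-\zeta)\big)\varphi_\zeta(\xi),\quad&\text{if }|\zeta|\geq2\rho,\\[1mm]
a(\zeta)=0,&\psi_\zeta(\xi)=h(\xi)\varphi_\zeta(\xi),&\text{if }|\zeta|<2\rho.
\end{array}$$
Again we write $\psi_\zeta$ for $\psi_\zeta(\calD)$. Comparing kernels by \eqref{eq:Cker}, we have in both cases
$$\varphi_\zeta C_x\varphi_\zeta=\varphi_\zeta a(\zeta)\varphi_\zeta+E_\zeta,\qquad E_\zeta=\psi_\zeta x\varphi_\zeta-\varphi_\zeta x\psi_\zeta.$$
Since $\int\varphi_\zeta(\xi)\varphi_\zeta(\eta)\,d\zeta=k((\xi-\eta)/\rho)$, integration over $\zeta$ gives
\begin{equation}\label{eq:split}
C_{x_\rho}=\Phi_\rho(a)+\int_{\RR^d}E_\zeta\,d\zeta
\end{equation}
as forms on $C_c^\infty(\RR^d)$.

For $|\zeta|\geq2\rho$, Taylor's formula gives $|\psi_\zeta|\lesssim|\zeta|^{-\alpha-1}|\varphi_\zeta|$. For $|\zeta|<2\rho$, the norms $\|\psi_\zeta\|_2$ are bounded, because $\epsilon>-\frac d2$ makes $h$ locally square integrable. Let $R\geq2\rho$. By Lemma \ref{lem:hs} and $d>\alpha$,
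$$\Big\|\int_{|\zeta|<R}E_\zeta\,d\zeta\Big\|_1\lesssim\|x\|_1\int_{|\zeta|<R}(1+|\zeta|)^{-\alpha-1}\,d\zeta=o(R^{d-\alpha})\qquad(R\to\infty).$$
By \eqref{eq:CS},
$$\Big\|\int_{|\zeta|\geq R}E_\zeta\,d\zeta\Big\|_\infty\lesssim\|x\|_\infty R^{-\alpha-1}.$$
Combining these two bounds with \eqref{eq:split}, \eqref{eq:K}, Lemma \ref{lem:BL} and \eqref{eq:sym}, we find
$$K(R^d,C_{x_\rho})\leq K(R^d,\sigma_x)+o(R^{d-\alpha})=\big(p'A(x)+o(1)\big)R^{d/p'}.$$
Thus $N(x_\rho)\leq p'A(x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}
We now combine the three propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $x\in\dW^1_p$, then $C_x\in\calL_{p,\infty}$ by Proposition \ref{prop:up}. If $x\in\calS'(\RR^d_\theta)$ and $C_x\in\calL_{p,\infty}$, then $x\in\dW^1_p$ by Proposition \ref{prop:inf}. In that case, the same two propositions together with \eqref{eq:weak} and \eqref{eq:sym} give
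$$\|x\|_{\dW^1_p}\asymp A(x)\leq\|C_x\|_{p,\infty}\lesssim\|x\|_{\dW^1_p}.$$

Write $K(t)=K(t,C_x)$. Propositions \ref{prop:inf} and \ref{prop:sup} show that $t^{-1/p'}K(t)\to p'A(x)$ as $t\to\infty$. Since $\mu(\cdot,C_x)$ is nonincreasing, for every $c>1$ we have
$$\frac{K(ct)-K(t)}{(c-1)t}\leq\mu(t,C_x)\leq\frac{K(t)-K(t/c)}{(1-c^{-1})t}.$$
Multiplying by $t^{1/p}$ and letting $t\to\infty$, we obtain
$$p'A(x)\frac{c^{1/p'}-1}{c-1}\leq\liminf_{t\to\infty}t^{\frac1p}\mu(t,C_x)\leq\limsup_{t\to\infty}t^{\frac1p}\mu(t,C_x)\leq p'A(x)\frac{1-c^{-1/p'}}{1-c^{-1}}.$$
Both outer terms tend to $A(x)$ as $c\downarrow1$. Finally, $[(-\Delta_\theta)^{\epsilon/2},M_x]=VC_xV^*$ has the same singular values as $C_x$.
\end{proof}

\end{document}
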